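# Contracting a transversal matroid along a tree: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toft gave a presentation of a single-element contraction of a transversal matroid when a minimal "presenting graph" is a tree, and deduced that path-circular matroids are closed under minors. We give short proofs of both theorems, based on Hall's theorem and a count of the edges of a forest. Toft also states that the tree condition is necessary for the contraction to be transversal. We show that this is false, already for a matroid with ten elements, and we prove two corrected forms of the equivalence.

## 1. Introduction

### Definitions

All sets are finite and all graphs are simple. Matroid terminology follows [8]. We write $X+x$ and $X-x$ for adding and removing an element.

Let $\mathcal A=(A_i:i\in I)$ be a family of subsets of $E$. A set is independent in the transversal matroid $M=M[\mathcal A]$ if its elements can be matched to distinct members of $\mathcal A$ containing them. Fix $e\in E$ and put
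$$K=\{i\in I:e\in A_i\},\qquad k=|K|.$$
If $k=0$, then $e$ is a loop and $\mathcal A$ itself presents $M/e$. We therefore assume $k\ge1$.

For distinct $i,j\in K$, let
$$K_{ij}=\{l\in K: A_l\subseteq \operatorname{cl}^*(A_i\cup A_j)\},$$
where $\operatorname{cl}^*$ is closure in $M^*$. Following Toft [9], a graph $G$ on $K$ is *presenting* if every induced subgraph $G[K_{ij}]$ is connected. It is *minimal* if deleting any edge destroys this property. (Toft labels the vertices through a bijection with $K$; we fix that bijection.)

For a tree $T$ on $K$, let $\mathcal A_T$ be the family on $E-e$ consisting of
$$(A_i\cup A_j)-e\quad(ij\in E(T)),\qquad\qquad A_l\quad(l\in I-K).$$

Now let $\mathcal P$ be a family of paths in a graph $H$. Repeated paths and null paths, with no vertices, are allowed. Write $q^\circ$ for the set of interior vertices of a path $q$. The family is *path-circular* if, for each $q\in\mathcal P$,

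- (i) every vertex of $q^\circ$ has degree 2 in $H$;
- (ii) every member of $\mathcal P$ that meets $q^\circ$ contains an end of $q$.

The sets $N(v)=\{q\in\mathcal P:v\in q\}$, for $v\in V(H)$, then present a *path-circular matroid* $M(\mathcal P)$ on the ground set $\mathcal P$.

### Previous results

Bonin and Giménez [3, Lemma 3.4] obtained the presentation $\mathcal A_T$, with $T$ a path, for contractions of multi-path matroids. Bastida [1] gave a polynomial-time algorithm for deciding whether $M/e$ is transversal.

Toft [9] states the following three theorems. In the first two, $|\mathcal A|=r(M)$ and $G$ is a minimal presenting graph.

- **[9, Theorem 1.1]** $M/e$ is transversal if and only if $G$ is a tree.
- **[9, Theorem 1.2]** If $G$ is a tree, then $\mathcal A_G$ presents $M/e$.
- **[9, Theorem 1.3]** Path-circular matroids are closed under deletion and contraction.

The last generalises the closure under minors of bicircular matroids and of multi-path matroids.

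The only earlier proofs I know are those in [9]. The argument for the first two statements passes to the dual. It uses the Ingleton–Piff rank formula [5], cyclic flats, maximal presentations [2] and Mason's $\alpha$-criterion [7]. Seven further lemmas compute $\alpha$ after a deletion and transfer the result from maximal presentations to arbitrary ones.

### What is new

We give elementary proofs of the following two theorems of Toft.

**Theorem 1.** *If $T$ is a presenting tree, then $M/e=M[\mathcal A_T]$.*

**Theorem 2.** *Path-circular matroids are closed under deletion and contraction.*

These give Theorems 1.2 and 1.3 of [9] in full, and the "if" direction of its Theorem 1.1. The hypothesis $|\mathcal A|=r(M)$ is no longer needed, and none of the machinery listed above is used. Besides basic matroid terminology, we need only Hall's theorem. The new step is to count the members of $\mathcal A_T$ met by a single circuit of $M$.

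The remaining assertion, the "only if" direction of [9, Theorem 1.1], **is false**. For disjoint three-element sets $X_1,X_2,X_3$, take
$$\mathcal A=(X_1+e,\;X_2+e,\;X_3+e,\;X_1\cup X_2\cup X_3).\tag{1}$$
Here $r(M)=4$ and the only presenting graph is a triangle. Yet $M/e$ is presented by $(X_2\cup X_3,\;X_1\cup X_3,\;X_1\cup X_2)$. This is the triangle case of the next theorem.

**Theorem 3.** *For every connected graph $G$ with at least two edges, there are $\mathcal A$ and $e$, with $|\mathcal A|=r(M)$, such that $G$ is the unique minimal presenting graph and $M/e$ is transversal.*

The equivalence can be repaired by changing its conclusion or by adding a hypothesis.

**Theorem 4.** *Let $G$ be a minimal presenting graph.*

*(a) $G$ is a tree if and only if $M/e=M[\mathcal A_T]$ for some tree $T$ on $K$.*

*(b) Suppose that each $A_i$ with $i\in K$ contains an element $p_i\ne e$ lying in no other member of $\mathcal A$. Then $G$ is a tree if and only if $M/e$ is transversal.*

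Sections 2 and 3 contain the complete proofs of Theorems 1 and 2. Sections 4 and 5 concern only the correction.

## 2. Contraction along a tree

Let $n_{\mathcal B}(X)$ be the number of members of a family $\mathcal B$ that meet $X$, counted with multiplicity. Hall's theorem [4] says that $X$ is independent in $M[\mathcal B]$ if and only if $n_{\mathcal B}(Z)\ge|Z|$ for all $Z\subseteq X$. The following consequence is standard.

**Lemma 5.** *If $C$ is a circuit of $M[\mathcal B]$, then $n_{\mathcal B}(C)=|C|-1$.*

*Proof.* Some subset of $C$ violates Hall's condition, and no proper subset does. Hence, for $x\in C$, we have $|C|>n_{\mathcal B}(C)\ge n_{\mathcal B}(C-x)\ge|C|-1$. ∎

For a circuit $C$ of $M$, put
$$S_C=\{i\in K:A_i\cap C=\emptyset\}.$$
The hyperplanes of $M^*$ are the complements of the circuits of $M$. So $l\in K_{ij}$ means that every circuit missing $A_i\cup A_j$ also misses $A_l$. That is,
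$$K_{ij}=\bigcap\{S_C: i,j\in S_C\},\tag{2}$$
where an empty intersection is $K$.

Write $c(F)$ for the number of components of a graph $F$, with $c(F)=0$ if $F$ has no vertices.

**Lemma 6.** *A tree $T$ on $K$ is presenting if and only if $c(T[S_C])\le1$ for every circuit $C$ of $M$.*

*Proof.* If $T$ is presenting, then distinct $i,j\in S_C$ are joined by a path within $K_{ij}\subseteq S_C$. Conversely, if the condition holds, then (2) expresses $T[K_{ij}]$ as an intersection of subtrees of $T$, so it is connected. ∎

**The count.** Let $T$ be any tree on $K$, and let $C$ be a circuit of $M$ avoiding $e$. Then $C$ meets $k-|S_C|$ of the sets indexed by $K$. It meets $k-1-t$ of the sets indexed by edges of $T$, where $t$ is the number of edges of $T[S_C]$. A forest with $|S_C|$ vertices and $t$ edges has $|S_C|-t$ components. So Lemma 5 gives
$$n_{\mathcal A_T}(C)=(|C|-1)-(k-|S_C|)+(k-1-t)=|C|-2+c(T[S_C]).\tag{3}$$

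**Proof of Theorem 1.** Let $X\subseteq E-e$. Since $e$ is not a loop, we must show that $X+e$ can be matched into $\mathcal A$ if and only if $X$ can be matched into $\mathcal A_T$.

Given a matching of $X+e$, root $T$ at the index matched to $e$. Reassign each element matched to another $i\in K$ to the edge joining $i$ to its parent. This matches $X$ into $\mathcal A_T$.

If $X+e$ has no matching, it contains a circuit $C$ of $M$.

- If $e\notin C$, then $n_{\mathcal A_T}(C)\le|C|-1$, by (3) and Lemma 6.
- If $e\in C$, then $C$ meets all $k$ sets indexed by $K$, and so it meets $|C|-1-k$ others by Lemma 5. As $T$ has $k-1$ edges, $n_{\mathcal A_T}(C-e)\le|C|-2$.

In both cases the subset $C-e$ of $X$ violates Hall's condition for $\mathcal A_T$. ∎

## 3. Path-circular matroids

In inclusions, we identify a path with its vertex set. Given (i), a path that meets $q^\circ$ and avoids the ends of $q$ cannot leave $q^\circ$. So (ii) may be replaced by

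- (ii′) no non-null member $s$ of $\mathcal P$ satisfies $s\subseteq q^\circ$.

**Lemma 7.** *Each of the following operations turns the presentation $(N(v):v\in V(H))$ of a path-circular family into that of another path-circular family.*

*(a) For an edge $uv$ with $\deg u=2$, replace $N(v)$ by $N(u)\cup N(v)$.*

*(b) For an edge $uv$, replace $N(u)$ and $N(v)$ by the single set $N(u)\cup N(v)$.*

*(c) For a vertex $u$ interior to no member, discard $N(u)$.*

*Proof.* In each case we change each member $q$ to a path $q'$. We check (i), and we check that $\emptyset\ne s'\subseteq (q')^\circ$ would imply $s\subseteq q^\circ$, contrary to (ii′).

(a) Each member containing $u$ but not $v$ has $u$ as an end. Extend it to $v$. Only $u$ can become interior, so (i) holds. Suppose $s'\subseteq(q')^\circ$. If $q'=q$, then $s\subseteq q^\circ$. Otherwise $v$ is an end of $q'$, so $v\notin s'$ and hence $u\notin s$. Thus $s\subseteq(q')^\circ-u\subseteq q^\circ$.

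(b) Contract $uv$ to a vertex $w$, discarding duplicate edges. Contract it also in every member that uses it. By (i), any other member can contain $u$ and $v$ only as ends. Rename such an end $w$, first dropping $v$ if both occur.

Now $w\in(q')^\circ$ only if $u,v\in q^\circ$, and every other vertex of $(q')^\circ$ lies in $q^\circ$. Hence $s'\subseteq(q')^\circ$ implies $s\subseteq q^\circ$. Also (i) holds, since $\deg w\le\deg u+\deg v-2$ and no other degree increases.

(c) Delete $u$ from $H$ and from every member. Then $(q')^\circ\subseteq q^\circ$. No vertex of $(q')^\circ$ is adjacent to $u$ in $H$, because its only two neighbours lie on $q'$. So (i) holds. If $\emptyset\ne s'\subseteq(q')^\circ$, then $u$ has no neighbour on $s'$, so $s=s'\subseteq q^\circ$. ∎

**Proof of Theorem 2.** Let $M=M(\mathcal P)$ and $p\in\mathcal P$. The family $\mathcal P-p$ is path-circular and gives $M\backslash p$. This equals $M/p$ if $p$ is null.

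Otherwise write $p=u_1\ldots u_k$. Let $h<i<j$. By (i), a member containing $u_i$ but neither $u_h$ nor $u_j$ would lie within $p^\circ$, contrary to (ii′). Hence, as observed in [9],
$$N(u_i)\subseteq N(u_h)\cup N(u_j).$$
Taking $e=p$, it follows that every nonempty $S_C$ is an interval of $p$. By Lemma 6 and Theorem 1, $M/p$ is presented by
$$\big(N(u_i)\cup N(u_{i+1})\big)-p\quad(1\le i<k),\qquad\qquad N(v)\quad(v\notin p).$$

We obtain this presentation from $\mathcal P-p$ by Lemma 7. If $k=1$, then $u_1$ is interior to no member by (ii′), and we apply (c). If $k\ge2$, we apply (a) to $(u,v)=(u_i,u_{i+1})$ for $i=k-1,k-2,\ldots,2$, in that order, and then apply (b) to $u_1u_2$. So $M/p$ is path-circular. ∎

## 4. The tree condition is not necessary

**Proof of Theorem 3.** Let $G$ have vertex set $K$, with $k$ vertices and $m\ge2$ edges. Take pairwise disjoint $m$-element sets $Y_f$, one for each edge $f$. Let $Y$ be their union, and let $e$ be a new element. Let $\mathcal A$ consist of the sets
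$$A_i=\{e\}\cup\bigcup_{f\not\ni i}Y_f\qquad(i\in K),$$
together with $m+1-k$ copies of $Y$. This number is nonnegative because $G$ is connected, and $|\mathcal A|=m+1$.

*The contraction is transversal.* A nonempty $Z\subseteq Y$ misses $A_i$ exactly when $i$ is an end of every edge $f$ for which $Y_f$ meets $Z$. Therefore:

- $n_{\mathcal A}(Z)=m-1$ if $Z$ lies in a single $Y_f$;
- $n_{\mathcal A}(Z)\ge m$ otherwise;
- $n_{\mathcal A}(Z+e)=m+1$ in either case.

Also $e$ is not a loop. By Hall's theorem, for $X\subseteq Y$, the set $X+e$ is independent if and only if
$$|X|\le m\quad\text{and}\quad X\ne Y_f\ \text{ for every edge } f.\tag{4}$$
Since $m\ge2$, some $m$-element set satisfies (4). So $r(M)=m+1=|\mathcal A|$.

Consider the family $(Y-Y_f:f\in E(G))$. A nonempty $Z\subseteq Y$ meets $m-1$ of its members if $Z$ lies in a single $Y_f$, and meets all $m$ otherwise. Its independent sets are therefore also given by (4), so it presents $M/e$.

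*The minimal presenting graph is $G$.* Each $Y_f$ is a circuit of $M$, and $S_{Y_f}$ consists of the two ends of $f$. Every other circuit $C$ contains $e$ or meets two of the sets $Y_f$, so $|S_C|\le1$. By (2), $K_{ij}=\{i,j\}$ when $ij$ is an edge of $G$, and $K_{ij}=K$ otherwise.

Since $G$ is connected, the presenting graphs are exactly the graphs on $K$ containing $G$. In particular, no graph with fewer edges is presenting under any labelling of its vertices. ∎

**The gap in [9].** The proof of [9, Lemma 3.5] deletes an edge from a connected subgraph containing a cycle, and infers that the subgraph stays connected. But the deleted edge need not lie on a cycle. In example (1), the maximal presentation adds $e$ to the fourth set. Its minimal presenting graphs consist of a triangle and a pendant edge, and the pendant edge is the one that the argument deletes.

## 5. The corrected converses

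The next lemma uses the usual exchange argument for spanning trees.

**Lemma 8.** *If a presenting tree exists, then every minimal presenting graph $G$ is a tree.*

*Proof.* Choose a presenting tree $T$ sharing as many edges as possible with $G$. Suppose an edge $ij$ of $T$ is not in $G$. Since $G[K_{ij}]$ is connected, it has an edge $uv$ joining the two components of $T-ij$. Let $T'$ be the tree $T-ij+uv$.

By (2), every $S_C$ containing $i$ and $j$ also contains $u$ and $v$. So, for every circuit $C$, the forest $T'[S_C]$ has at least as many edges as $T[S_C]$, and hence no more components. By Lemma 6, $T'$ is presenting, contrary to the choice of $T$.

Thus $T\subseteq G$, and minimality gives $G=T$. ∎

**Proof of Theorem 4.** Both "only if" statements follow from Theorem 1. For the converses, Lemmas 6 and 8 show that it suffices to find a tree $T$ on $K$ such that $T[S_C]$ is connected whenever $S_C\ne\emptyset$.

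Any circuit $C$ of $M$ with $S_C\neq\emptyset$ is also a circuit of $M/e$. Indeed, it avoids $e$ and is dependent in $M/e$, while a matching of any proper subset of $C$ extends by matching $e$ to an index in $S_C$.

(a) Suppose $M/e=M[\mathcal A_T]$ and $S_C\ne\emptyset$. Lemma 5 gives $n_{\mathcal A_T}(C)=|C|-1$. Then (3) gives $c(T[S_C])=1$.

(b) Suppose $M/e=M[\mathcal B]$, and put $P=\{p_i:i\in K\}$. Then $P+e$ is a circuit of $M$, so $P$ is a circuit of $M/e$. Fix $\rho\in K$, and match the elements $p_j$ with $j\ne\rho$ to distinct members $B_j$ of $\mathcal B$. By Lemma 5, these are all the members of $\mathcal B$ that meet $P$.

We grow a tree $T$ from the root $\rho$. (This step is a special case of a theorem of Lovász [6].) Let $R\subsetneq K$ be the set of vertices reached so far. The independent set $\{p_i:i\in R\}$ meets at least $|R|$ of the sets $B_j$, and only $|R|-1$ of these sets have $j\in R$. So $p_i\in B_j$ for some $i\in R$ and $j\notin R$. Attach $j$ with parent $i$. In the resulting tree on $K$, each $B_j$ contains both $p_j$ and $p_i$, where $i$ is the parent of $j$.

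Let $C$ be a circuit of $M$ with $S=S_C\ne\emptyset$. Choose $x\in C$ and $s\in S$. The set
$$(C-x)\cup\{p_i:i\in S-s\}$$
is independent in $M/e$, as we see by matching $e$ to $A_s$ and each $p_i$ to $A_i$. Match this set into $\mathcal B$. By Lemma 5, $C-x$ uses every member of $\mathcal B$ that meets $C$. Hence at least $|S|-1$ of the sets $B_j$ miss $C$.

Suppose such a $B_j$ contains $p_i$. Then $C-x+p_i$ has $|C|$ elements and can be matched into $\mathcal B$, so it is independent in $M$. Since $C$ meets only $|C|-1$ members of $\mathcal A$, the unique member $A_i$ containing $p_i$ must miss $C$. That is, $i\in S$.

Consequently, for each such $B_j$, both $j$ and its parent lie in $S$. The forest $T[S]$ therefore has at least $|S|-1$ edges, and so it is connected. ∎

**Remark.** For $\mathcal A=(\{e,u,v\},\{e,w,x\},\{e,y,z\})$, the circuits $\{u,v\}$, $\{w,x\}$ and $\{y,z\}$ force the presenting graph to be a triangle. By Theorem 4(b), $M/e$ is not transversal. Example (1) has the same presenting graph and a transversal contraction. So no condition on the minimal presenting graph alone can characterise when $M/e$ is transversal.
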